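\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{notn}{Notation}
\newtheorem{quest}{Question}

\newcommand{\hc}{\mathcal{H}}
\newcommand{\Al}{\mathcal{A}_\lambda}
\newcommand{\Sl}{\mathfrak{S}_\lambda}
\newcommand{\oqmmn}{\mathcal{O}_q(M_{m,n})}
\newcommand{\pb}{\bar p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Asymptotic enumeration of primitive ideals in quantum matrices
and quantum Schubert cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
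We determine asymptotically the proportion of torus-invariant prime ideals
that are primitive in every quantum Schubert cell of a Grassmannian. If the
cell is indexed by a partition $\lambda$ whose Durfee square has side $k$,
this proportion is $(1+O(k^{-1/15}))/\sqrt{\pi\nu(\lambda)}$, uniformly in
$\lambda$. Here $\nu(\lambda)$ lies between $k/2$ and $8k$ and is given by
differential equations along the boundary of $\lambda$. We obtain a similar
formula for the proportion of $d$-dimensional strata whenever
$d=O(\log k)$. The results cover $m\times n$ quantum matrices with no
restriction on $n/m$. For $n\times n$ quantum matrices the proportion of
primitive ideals is asymptotic to $\sqrt{3\log 2/(2\pi n)}$, which answers
a question of Bell, Casteels and Launois.
\end{abstract}

\section*{Introduction}

The torus $\hc=(\mathbb K^*)^{m+n}$ acts on the algebra $\oqmmn$ of generic
quantum matrices by rescaling rows and columns. By the theory of Goodearl
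and Letzter (see \cite{bg}), only finitely many prime ideals are invariant
under this action. These $\hc$-primes index a partition of the prime
spectrum into strata, each homeomorphic to the spectrum of a Laurent
polynomial ring. An $\hc$-prime is primitive exactly when its stratum has
dimension zero.

Bell, Launois and Nguyen \cite{bln} gave a Pfaffian criterion for
primitivity and used it to count the primitive $\hc$-primes when $m=2$;
their proportion tends to $3/8$. They also asked about general $m$ and $n$,
and in particular about $m=n$. Bell, Launois and Lutley \cite{bll} treated
$m=3$. Bell, Casteels and Launois \cite{bcl} then expressed the dimension
of a stratum through the cycles of a permutation, and found that the strata
of $\oqmmn$, counted by dimension, have exponential generating function
\[
(e^{-x}+e^{-y}-1)^{-(1+t)/2}(e^x+e^y-1)^{(1-t)/2}.
\]
From it they deduced the limiting proportion of $d$-dimensional strata when
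$m$ is \emph{fixed} and $n\to\infty$. For $d=0$ it is $\binom{2m}{m}4^{-m}$,
as conjectured in \cite{bln}. They raised the question of what happens for
$n\times n$ matrices. For the big cell of the minuscule Grassmannian of
type $B_n$, they showed that the proportion of primitive $\hc$-primes tends
to zero \cite{bclB}. The total number of $\hc$-primes of $\oqmmn$ is a
poly-Bernoulli number, whose asymptotics for comparable $m$ and $n$ were
found by Khera, Lundberg and Melczer \cite{klm}.

We solve the asymptotic problem for all $m$ and $n$, and more generally for
all Young diagrams. A partition $\lambda$ determines a subalgebra $\Al$ of
quantum matrices. These algebras are the quantum Schubert cells of
Grassmannians \cite{llr}, and a rectangle gives $\oqmmn$ itself. Let
$\rho_d(\lambda)$ be the proportion of $\hc$-strata of $\Al$ that have
dimension $d$, and let $k$ be the side of the largest square contained in
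$\lambda$. We define a number $\nu(\lambda)\in[k/2,8k]$ and prove that
\[
\rho_0(\lambda)=\frac{1+O(k^{-1/15})}{\sqrt{\pi\nu(\lambda)}}
\]
with an absolute implied constant (Theorem \ref{thm:main}). The same
theorem estimates $\rho_d(\lambda)$ for $d=O(\log k)$ and shows that the
dimension of a random stratum is asymptotically normal, with mean about
$\frac12\log k$. It follows that $\rho_0(\lambda)$ has order $k^{-1/2}$ for
\emph{every} partition, however long its rows and columns may be.

We evaluate $\nu$ for all rectangles, and asymptotically for staircases.
For the $n\times n$ square and for the staircase $(n,n-1,\dots,1)$ we
obtain, respectively,
\[
\rho_0\sim\sqrt{\frac{3\log2}{2\pi n}}
\qquad\text{and}\qquad
\rho_0\sim\sqrt{\frac{\pi}{8n}}.
\]
In particular, the value $\binom{2m}{m}4^{-m}$ does not remain
asymptotically correct on the diagonal, where it is too small by the factor
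$\sqrt{\frac32\log 2}=1.0196\ldots$

The generating function above is specific to rectangles, and our proof does
not use it. We encode the $\hc$-primes by weighted lattice paths, in the
manner of Foata and Zeilberger \cite{fz} and Biane \cite{biane}, and show
that a random path stays close to the solution of a boundary value problem.
This problem is a form of the equation found by Derrida, Lebowitz and Speer
\cite{dls} for the symmetric exclusion process; the link between that
process and the diagrams that occur here is due to Corteel and Williams
\cite{cw}. A second differential equation follows the parities of the
lengths of partly built cycles.

Section 1 translates the problem into one about permutations and defines
$\nu(\lambda)$. Section 2 proves the asymptotic formula, works out the
examples, and ends with some data and the questions that we leave open.

The following conventions are in force.
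\\$\bullet$ $\mathbb K$ is a field, and $q\in\mathbb K^*$ is not a root of
unity.
\\$\bullet$ $\lambda$ is a nonempty partition with $m$ rows and $n$
columns, $N=m+n$, and $k$ is the side of its Durfee square.
\\$\bullet$ $f\ll g$ means $f=O(g)$, and $f\asymp g$ means $f\ll g\ll f$.
Implied constants may depend on the parameter $T$ when it is present, but
never on $\lambda$.
\\$\bullet$ A cycle is called \emph{even} if its \emph{length} is even.

\section{$\hc$-strata of partition subalgebras.}

Here we describe the strata by permutations, and the permutations by
lattice paths. We then introduce the continuous object that approximates
these paths.

\subsection{Cauchon diagrams and permutations.}

The algebra $\Al$ is the subalgebra of $\oqmmn$ generated by those standard
generators whose positions lie in the Young diagram of $\lambda$. A
\emph{Cauchon diagram} on $\lambda$ is a black and white colouring of its
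squares in which no black square has both a white square above it and a
white square to its left.

\begin{notn}
Number the steps of the south-east boundary of $\lambda$ from $1$ to $N$,
starting at the north-east corner. Put $\delta_i=0$ if step $i$ is vertical
and $\delta_i=1$ if it is horizontal, so that $\delta_1=0$ and
$\delta_N=1$. Put $\delta(x)=\delta_i$ for $x\in(i-1,i]$, and
\[
u(x)=\int_0^x(1-\delta),\qquad v(x)=\int_x^N\delta .
\]
Then $u(x)-v(x)=x-n$ and $u(n)=v(n)=k$. In particular $u\le k\le v$ on
$[0,n]$. Let $\Sl$ be the set of permutations $\tau$ of $\{1,\dots,N\}$
with $\tau(i)\ge i$ when $\delta_i=0$ and $\tau(i)\le i$ when $\delta_i=1$.
\end{notn}

Transposing $\lambda$ replaces $x$ by $N-x$ and $\delta$ by $1-\delta$, and
exchanges $u$ and $v$. It preserves the cycle types in $\Sl$ and exchanges
the two \emph{halves} $[0,n]$ and $[n,N]$. This is what we mean by
\emph{symmetry} below.

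The next proposition combines known results.

\begin{prop}\label{prop:dict}
The $\hc$-primes of $\Al$ are in bijection with $\Sl$, in such a way that
the dimension of a stratum is the number of even cycles of the
corresponding permutation.
\end{prop}

\begin{proof}
Launois, Lenagan and Rigal \cite{llr}, extending Cauchon \cite{cauchon},
show that $\Al$ is a CGL extension whose $\hc$-primes are indexed by the
Cauchon diagrams $C$ on $\lambda$. By \cite[Theorem 3.1]{bl}, the stratum
of $C$ has dimension $\dim\ker M(C)$. Here $M(C)$ is the skew-symmetric
matrix indexed by the white squares, with entry $1$ when the first square
is directly above or directly to the left of the second (at any distance),
and entry $0$ when they share no row or column.

Label each row and column by the number of its boundary step. Enter row $i$
from the left, or column $i$ from the top, and move east or south, changing
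direction at every white square. Let $\tau_C(i)$ be the step through which
one leaves the diagram. Complete $C$ to a rectangle by black squares. Up to
relabelling, $\tau_C^{-1}$ is then the toric permutation of
\cite[Section 4]{bcl}. It is proved there, for any colouring of a
rectangle, that $\dim\ker M(C)$ is the number of cycles of even length of
that permutation.

Finally, by \cite[Section 2]{sw}, the map $C\mapsto\tau_C$ is a bijection
from the diagrams with no entirely black column to the permutations in
$\Sl$ that fix no horizontal step. An entirely black column can be inserted
or deleted freely, and it corresponds to a fixed horizontal step. Hence
$C\mapsto\tau_C$ is a bijection onto $\Sl$.
\end{proof}

From now on $\tau$ is a uniformly random element of $\Sl$, and $X$ is its
number of even cycles. Thus $\rho_d(\lambda)=\PP(X=d)$.

\subsection{Chains and lattice paths.}\label{sec:paths}

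Draw an arrow from $j$ to $\tau(j)$ for every $j$. The graph induced on
$\{1,\dots,i\}$ is a disjoint union of cycles and directed paths. We call
these paths \emph{chains}, and write $H_i$ for their number. If
$H_{i-1}=H$, the vertex $i$ can be added in the following ways.
\begin{enumerate}
\item \emph{Up step} ($\delta_i=0$). The vertex $i$ forms a new chain.
There is one choice.
\item \emph{Level step} ($\delta_i=0$ or $1$). The vertex $i$ is a fixed
point, or it lengthens one chain, at its end if $\delta_i=0$ and at its
start if $\delta_i=1$. There are $H+1$ choices.
\item \emph{Down step} ($\delta_i=1$). The vertex $i$ joins the end of a
chain to the start of a chain. There are $H^2$ choices, of which $H$ close
a cycle.
\end{enumerate}
We call $(H_0,\dots,H_N)$ the \emph{path} of $\tau$; it is nonnegative and
$H_0=H_N=0$. Pairing each down step with an up step between the same
heights, we see that the number of permutations with a given path is
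\[
\wt(H)=\prod_{i=1}^N\bigl(1+\min(H_{i-1},H_i)\bigr).
\]
Given the path, each choice is uniform, whatever the earlier choices were.
We encode the path by
\[
\eta_i=1-\delta_i-(H_i-H_{i-1})\in\{0,1\},\qquad
Y_i=\eta_1+\dots+\eta_i=u(i)-H_i .
\]
Every down step has $\eta_i=1$. Each half contains at most $k$ up steps and
at most $k$ down steps. In particular $X\le2k$.

The next lemma controls the path near its ends. It uses a standard argument
with real zeros; see \cite{blv} for related stability results.

\begin{lem}\label{lem:ends}
If $i\le n$ and $u(i)\le k/2$, then for every $T\ge1$,
\[
\EE\, T^{Y_i}\le\exp\bigl(2(T-1)u(i)^2/k\bigr).
\]
Moreover $\PP(Y_n=0)\ge\binom{2k}{k}^{-1}$.
\end{lem}

\begin{proof}
Write $u=u(i)$ and $v=v(i)$. Let $F_i(z)=\sum_H\alpha_Hz^H$, where
$\alpha_H$ is the total weight of the initial segments $(H_0,\dots,H_i)$
that end at height $H$. Then $F_0=1$, and
\[
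F_i=(1+z)(zF_{i-1})'\quad\text{if }\delta_i=0,\qquad
F_i=\bigl((1+z)F_{i-1}\bigr)'\quad\text{if }\delta_i=1.
\]
By Rolle's theorem, $F_i$ has degree $u$ and all its zeros lie in $[-1,0]$.
The elementary symmetric functions of $u$ numbers in $[0,1]$ satisfy
$(j+1)e_{j+1}\le(u-j)e_j$. Hence $(u-H)\alpha_H\le(H+1)\alpha_{H+1}$. By
symmetry, the weights $\beta_H$ of the final segments satisfy the same
inequality with $v$ in place of $u$. Since $\PP(H_i=H)$ is proportional to
$\alpha_H\beta_H$, we get
\[
y(v-u+y)\,\PP(Y_i=y)\le(u-y+1)^2\,\PP(Y_i=y-1)\qquad(1\le y\le u).
\]
If $u\le k/2$, then $v-u\ge k/2$, so $G(T)=\EE\,T^{Y_i}$ satisfies
$G'\le(2u^2/k)G$. This gives the first claim. For $i=n$ the inequality
gives $\PP(Y_n=y)\le\binom ky^2\PP(Y_n=0)$, and we sum over $y$.
\end{proof}

\subsection{The invariant $\nu(\lambda)$.}

We write $\pb=1-p$. Solutions of differential equations are understood to
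be continuous and to satisfy the equations away from the integers.

\begin{defn}
A \emph{profile} of $\lambda$ is a pair of functions on $(0,N)$, with
$0<p<1$ and $h>0$, such that
\begin{equation}\label{eq:profile}
h'=p-\delta,\qquad p'=-\frac{p\pb}{h},\qquad h(0+)=h(N-)=0.
\end{equation}
\end{defn}

Eliminating $h$ gives $\delta=\pb+p\pb\,\pb''/\pb'^{\,2}$, which is the
equation of \cite{dls}. Symmetry exchanges $p$ and $\pb$. The differential
equations in \eqref{eq:profile} imply
\begin{equation}\label{eq:ids}
\Bigl(\log\frac{\pb}{p}\Bigr)'=\frac1h,\qquad
\Bigl(\frac hp\Bigr)'=\frac{1-\delta}{p},\qquad
\Bigl(\frac h{\pb}\Bigr)'=-\frac{\delta}{\pb}.
\end{equation}

\begin{lem}\label{lem:profile}
There is exactly one profile. It has the following properties.
\begin{enumerate}
\item $\max(pu,\pb v)\le h\le\min(u,v)$. Hence $h\ge uv/(u+v)$, and on
$(0,n]$ we have $u/2\le h\le u$ and $\pb\le u/k$.
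\item $p(n),\pb(n)\ge1/12$, and $\int_0^Np\pb\asymp k$.
\end{enumerate}
\end{lem}

\begin{proof}
A profile has $h(x)\le x$, so $p(0+)=1$ by \eqref{eq:ids}. On $(0,1]$ the
ratio $h/\pb$ is a constant $C>0$, and therefore $p=e^{-x/C}$ and
$h=C\pb$ there. Let $(p_C,h_C)$ be the maximal solution that starts in this
way. If $C_1<C_2$, then $p_{C_1}<p_{C_2}$ and $h_{C_1}<h_{C_2}$ on $(0,1]$.
While these inequalities hold, the differences of the two values of $h$,
and of $\log(p/\pb)$, increase. So the inequalities persist, and at most
one $C$ gives $h(N-)=0$.

Let $I$ be the set of $C$ for which the solution extends to $(0,N]$ with
$h(N)>0$. This set is open. It contains all large $C$, since
$(p_C,h_C)\to(1,u)$ on $[1,N]$ as $C\to\infty$. For $C\in I$, integrating
\eqref{eq:ids} from the two ends gives $h\ge pu$ and $h\ge\pb v$. Hence
$h\ge uv/(u+v)$ and $C\ge v(0)=n$. So $C_0=\inf I$ is positive and does not
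belong to $I$. By continuous dependence on $C$, the solution for $C_0$
exists on $(0,N)$ and satisfies the same lower bounds. As $C_0\notin I$, it
has $h(N-)=0$. The upper bounds in (1) follow from
$h=u-\int_0^x\pb=v-\int_x^Np$.

For (2), put $y=k-h(n)=\int_0^n\pb=\int_n^Np$. By (1), we have
$y\le k\min(p(n),\pb(n))$. By symmetry we may assume $\pb(n)\ge1/2$. On
$[n-k/2,n]$ we have $u\ge k/2$ and $v\ge k$, so $h\ge k/3$, and
$\log(\pb/p)$ varies by at most $3/2$. Thus $\pb\ge1/6$ on this interval.
It follows that $y\ge k/12$ and $p(n)\ge1/12$. Now $p\pb\gg1$ on the same
interval, while $\int_0^Np\pb\le2y\le2k$.
\end{proof}

\begin{defn}
Let $a$ and $b$ be the solutions of
\begin{align*}
ha'&=(1-\delta)\bigl(p-(1+\pb)a\bigr)+\delta\bigl(\pb a^2-(1+p)a\bigr),
& a&=p\ \text{ on }[0,1],\\
-hb'&=\delta\bigl(\pb-(1+p)b\bigr)+(1-\delta)\bigl(pb^2-(1+\pb)b\bigr),
& b&=\pb\ \text{ on }[N-1,N].
\end{align*}
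Put
\[
A(x)=\int_0^x\frac{\delta\,\pb\,(1+a)}{h},\qquad
B(x)=\int_x^N\frac{(1-\delta)\,p\,(1+b)}{h},
\]
and, for any $x\in(0,N)$,
\begin{equation}\label{eq:nu}
\nu(\lambda)=\frac{h(x)\,e^{A(x)+B(x)}}{1-a(x)b(x)}.
\end{equation}
\end{defn}

Symmetry exchanges $(a,A)$ and $(b,B)$.

\begin{lem}\label{lem:nu}
The functions $a,b$ exist on $(0,N)$, with $0\le a\le p$ and
$0\le b\le\pb$. We have $A\le2\log(1/p)$ and $B\le2\log(1/\pb)$. The right
side of \eqref{eq:nu} does not depend on $x$, and
$k/2\le\nu(\lambda)\le8k$.
\end{lem}

\begin{proof}
The right side of the equation for $a$ is nonnegative at $a=0$. At $a=p$ it
equals $hp'-\delta p^2(1+p)\le hp'$. So $0\le a\le p$, and by symmetry
$0\le b\le\pb$. In particular $ab\le1/4$. The bounds for $A$ and $B$ follow
from $(\log p)'=-\pb/h$ and $(\log\pb)'=p/h$. Next,
\[
h\,(ab)'=\bigl((1-\delta)pb-\delta\pb a\bigr)(1-ab).
\]
So $h$ times the logarithmic derivative of \eqref{eq:nu} is
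\[
p-\delta+\delta\pb(1+a)-(1-\delta)p(1+b)+(1-\delta)pb-\delta\pb a=0 .
\]

Take $x=n$. Then $\nu\ge h(n)\ge k/2$. For the upper bound, let $A_0$ and
$B_0$ be the integrals $A$ and $B$ with $a$ and $b$ replaced by $0$. Then
$e^{A_0}\le1/p$, so $(he^{A_0})'=(1-\delta)pe^{A_0}\le1-\delta$, and
$he^{A_0}\le k$ at $n$. Likewise $e^{B_0}\le1/\pb$, and $he^{B_0}\le k$ at
$n$. One of $1/p$ and $1/\pb$ is at most $2$, so $he^{A_0+B_0}\le2k$ at
$n$. Finally $A-A_0\le\int_0^xp\pb/h=\pb$ and $B-B_0\le p$. Hence
$\nu\le\frac43\cdot e\cdot2k<8k$.
\end{proof}

\section{Enumeration of $\hc$-strata.}

We count separately the even cycles that lie in the left half, those that
lie in the right half, and those that meet both. Up to and including the
proof of Theorem \ref{thm:main}, we assume that $k$ is large. A probability
is \emph{negligible} if it is $O(\exp(-k^c))$ for an absolute constant
$c>0$. We use three standard facts.
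\begin{enumerate}
\item[(F1)] \cite{freedman} If a martingale starts at $0$, has increments
bounded by $C$, and has total conditional variance at most $V$, then its
absolute value ever reaches $L$ with probability at most
$2\exp(-L^2/(2V+2CL))$.
\item[(F2)] \cite{hoeffding} A hypergeometric variable with at most $k$
draws differs from its mean by $L$ or more with probability at most
$2\exp(-2L^2/k)$.
\item[(F3)] (See \cite{pitman}.) If $Z$ is a sum of independent Bernoulli
variables, with mean $\mu$ and variance $V$, then
$\sqrt{2\pi V}\,\PP(Z=j)=e^{-(j-\mu)^2/2V}+O(V^{-1/2})$ uniformly in $j$.
\end{enumerate}

\subsection{Comparison with a product measure.}

The bound in the next proposition does not involve $N$. This is the source
of the uniformity in $\lambda$.

\begin{prop}\label{prop:compare}
There are $r_1,\dots,r_N\in(0,1)$ with
\begin{equation}\label{eq:l1}
\sum_{i=1}^N\int_{i-1}^i|r_i-\pb(x)|\,dx=O(1)
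\end{equation}
and with the following property. Let $\QQ$ be the law under which
$\eta_1,\dots,\eta_N$ are independent and $\QQ(\eta_i=1)=r_i$. Then
$\PP(\eta)\le e^{O(\sqrt k)}\,\QQ(\eta)$ for every $\eta\in\{0,1\}^N$.
\end{prop}

\begin{proof}
Define $\sigma$ by $\sigma'=1/(1+h)$ and $\sigma(n)=\log(\pb(n)/p(n))$, so
that $\sigma(n)=O(1)$. Put
\[
r=\frac{e^\sigma}{1+e^\sigma},\qquad \sigma_i=\int_{i-1}^i\sigma,\qquad
r_i=\frac{e^{\sigma_i}}{1+e^{\sigma_i}}.
\]

\emph{Step 1: proof of \eqref{eq:l1}.} The function $r$ is increasing, and
$r_i$ is one of its values on $[i-1,i]$. So
$\sum_i\int_{i-1}^i|r_i-r|\le1$. For $x\le n$ put
$s(x)=\int_x^n(1+h)^{-1}$, so that $r\ll e^{-s}$. On $[x,n]$ we have
$h\ge u(x)/2\ge h(x)/2$. Therefore
\[
0\le\sigma(x)-\log\frac{\pb(x)}{p(x)}=\int_x^n\frac1{h(1+h)}
\le\frac{2s(x)}{h(x)} ,
\]
and
\[
0\le r-\pb\le r\min(1,2s/h)\ll\frac{e^{-s}(1+2s)}{1+h}
=e^{-s}(1+2s)\,|s'| .
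\]
Hence $\int_0^n|r-\pb|=O(1)$. The other half is symmetric.

\emph{Step 2: the density of $\PP$.} Interpolate a path linearly to a
function $H$ on $[0,N]$, and put $z=(H-h)/(1+h)$. The quantities
\[
\Delta_1=\int_0^N\bigl(z-\log(1+z)\bigr),\qquad
\Delta_2=\int_0^N\log(1+H)-\log\wt(H)
\]
are nonnegative. On $(i-1,i)$ we have $(H-h)'=\pb-\eta_i$. Integration by
parts gives $\int z=\int(H-h)\sigma'=\sum_i\eta_i\sigma_i+\text{const}$.
Hence $\log\wt(H)=\sum_i\eta_i\sigma_i-\Delta_1-\Delta_2+\text{const}$,
where the constants do not depend on the path. So, for $\eta$ coming from a
path,
\[
\PP(\eta)=Z^{-1}\QQ(\eta)e^{-\Delta_1-\Delta_2},\qquad
Z=\sum_{\text{paths}}\QQ(\eta)e^{-\Delta_1-\Delta_2}.
\]
It remains to prove that $Z\ge e^{-O(\sqrt k)}$.

\emph{Step 3: the lower bound for $Z$.} For an arbitrary
$\eta\in\{0,1\}^N$, define $H$ on $[0,n]$ starting from $H(0)=0$, and on
$(n,N]$ starting from $H(N)=0$, with slope $1-\delta_i-\eta_i$ on
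$(i-1,i)$. The two pieces agree at $n$ exactly when $\sum\eta_i=m$.
Consider the events
\[
\text{(i) }\sum_i\eta_i=m,\qquad
\text{(ii) }H\ge\tfrac14\min(u,v)\text{ on }[0,N],\qquad
\text{(iii) }\int_0^Nz^2\le M\sqrt k .
\]
By \eqref{eq:l1} and Lemma \ref{lem:profile}, the sum in (i) has mean
$m+O(1)$ and variance $\asymp k$ under $\QQ$. So (i) has probability
$\gg k^{-1/2}$, by (F3).

For (ii) and (iii) it suffices to treat the left half. Put $Y=u-H$ and
$y=u-h=\int_0^x\pb$. Since $h\le u$ and $u'\le1$, we have
$s(x)\ge\log\frac{1+k}{1+u(x)}$. Also $\pb\le r$, and $r_i\ll r$ on
$[i-1,i]$. Thus
\begin{equation}\label{eq:mean}
y(x)+\EE_\QQ Y(x)\ll\int_0^xe^{-s}(1+h)|s'|\le(1+u(x))e^{-s(x)}
\ll\frac{(1+u(x))^2}{k}.
\end{equation}
So $Y$ vanishes at all integers where $u\le k^{1/5}$, except with
probability $O(k^{-3/5})$. For an integer $w\in(k^{1/5},k]$, consider the
last $i\le n$ with $u(i)=w$. By \eqref{eq:l1} and Lemma \ref{lem:profile}
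we have $\EE_\QQ Y_i\le w/2+O(1)$, so (F1) shows that $Y_i>3w/4$ has
negligible probability. As $Y$ is nondecreasing, (ii) fails with
probability $O(k^{-3/5})$.

The variance of $Y(x)$ is at most its mean, and $\EE_\QQ Y-y=O(1)$. So
\eqref{eq:mean} gives $\EE_\QQ(Y-y)^2\ll(1+u)e^{-s}\ll(1+h)e^{-s}$. Hence
$\EE_\QQ\int_0^nz^2\ll\int_0^ne^{-s}|s'|\le1$, and (iii) fails with
probability $O(M^{-1}k^{-1/2})$.

For a large absolute constant $M$, the three events therefore hold together
with probability $\gg k^{-1/2}$. When they do, $H$ is a path and
$z\ge-3/4$, so $\Delta_1\ll\int z^2\ll\sqrt k$. Level steps contribute
nothing to $\Delta_2$, and any other step contributes at most
$1/(1+\min(H_{i-1},H_i))$. The $j$th up step and the $j$th down step of the
left half both have $u(i)\ge j$, so by (ii) they contribute $O(1/j)$. With
symmetry this gives $\Delta_2\ll\log k$, and the bound for $Z$ follows.
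\end{proof}

\begin{notn}
Put $L=k^{4/5}$ and $\eps=k^{-1/15}$. For $1\le i\le n$ put
\[
c_i=\delta_i\,a(i-1)^2-(1-\delta_i)\bigl(1+2a(i-1)\bigr),\qquad
g_i=\delta_i\,\one_{u(i)>\eps k}\,\frac{1+a(i)}{2h(i)} .
\]
Then $|c_i|\le3$ and $0\le\eps kg_i\le2$. For an integer $0\le w\le k$, let
$Y^{(w)}$ be the value of $Y_i$ at the last $i\le n$ with $u(i)=w$.
\end{notn}

\begin{defn}
A path is \emph{good} if the following conditions hold, together with their
symmetric counterparts on the right half.
\begin{enumerate}
\item For each of the three sequences $\gamma_j=1$, $\gamma_j=c_j$ and
$\gamma_j=\eps kg_j$, and for all $i\le n$, we have
$\bigl|\sum_{j\le i}\gamma_j(\eta_j-r_j)\bigr|\le L$.
\item $Y^{(w)}\le4w^2/k+k^{1/8}$ for all $w\le\eps k$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:good}
The path of $\tau$ is good, except with negligible probability. For a good
path and $i\le n$ we have $H_i=h(i)+O(L)$, and $H_i\ge u(i)/4$ if
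$u(i)\ge8L$.
\end{lem}

\begin{proof}
We have $\sum_{j\le n}r_j\le k+O(1)$. By (F1), condition (1) fails with
$\QQ$-probability $O(\exp(-ck^{3/5}))$ for some $c>0$. By Proposition
\ref{prop:compare}, its failure is negligible under $\PP$. By Lemma
\ref{lem:ends} with $T=e$ and Markov's inequality, each inequality in (2)
fails with probability at most $\exp(-k^{1/8})$. Finally, (1) and
\eqref{eq:l1} give $|H_i-h(i)|\le L+O(1)$, and $h\ge u/2$.
\end{proof}

\subsection{Cycles contained in one half.}

Throughout this subsection we condition on a fixed good path.

Give a chain the sign $+1$ if it has an odd number of vertices, and $-1$
otherwise. Let $S_i$ be the sum of the signs of the chains on
$\{1,\dots,i\}$. A new chain has sign $+1$. Lengthening a chain changes its
sign, and joining two chains multiplies their signs. Closing a chain
produces an even cycle exactly when the sign of the chain is $+1$.

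\begin{lem}\label{lem:signs}
For each $i\le n$ we have $S_i=h(i)a(i)+O(L)$, except with negligible
probability.
\end{lem}

\begin{proof}
Put $D_j=S_j-h(j)a(j)$, so that $|D_j|\le2u(j)$. We may assume
$u(i)\ge8L$. Let $i_1$ be the first index with $u(i_1)\ge8L$, and put
$i_0=\max(i_1,i-\lfloor k^{11/10}\rfloor)$. Define
\[
f(\delta,\eta,z)=(1-\delta)(1-\eta-2\eta z)+\delta(\eta z^2-2z).
\]
The equations for $h$ and $a$ give $(ha)'=f(\delta,\pb,a)$.

Let $i_0<j\le i$, and write $H=H_{j-1}\ge2L$ and $S=S_{j-1}$. Given the
earlier choices, the mean of $S_j-S_{j-1}$ is $1$ at an up step and
$-2S/(H+1)$ at a level step. At a down step, summing over the $H^2$ ordered
pairs of chains shows that it is $(S^2-2SH-H+S)/H^2$. In each case this
mean is
\[
f(\delta_j,\eta_j,S/H)+O(1/L).
\]
On $[j-1,j]$ we have $|a'|\le2/h\ll1/L$. So the increment of $ha$ over this
interval is
\[
f(\delta_j,r_j,a(j-1))+O\Bigl(\frac1L+\int_{j-1}^j|r_j-\pb|\Bigr).
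\]
Writing $a=a(j-1)$, we have
\[
f(\delta_j,\eta_j,S/H)-f(\delta_j,r_j,a)
=-\kappa_j(S/H-a)+c_j(\eta_j-r_j),
\]
where $\kappa_j=2(1-\delta_j)\eta_j+\delta_j(2-\eta_j(S/H+a))$. This number
lies in $[0,4]$, and equals $2$ at level steps. Put
$\theta_j=\kappa_j/H\in[0,1]$. Since $S=D_{j-1}+h(j-1)a$, we obtain
\[
D_j=(1-\theta_j)D_{j-1}+\theta_jw_j+R_j-R_{j-1},\qquad
w_j=a\cdot(H-h(j-1))=O(L).
\]
Here $R_{i_0}=0$, and $R_j$ is the sum of three terms:
\begin{itemize}
\item $\sum_{i_0<l\le j}c_l(\eta_l-r_l)$, which is $O(L)$ because the path
is good;
\item the accumulated errors, which are $O(k^{11/10}/L+1)=O(L)$;
\item a martingale with at most $k^{11/10}$ bounded increments, which by
(F1) stays in $[-L,L]$ except with negligible probability.
\end{itemize}
Assume therefore that $R_j=O(L)$ for $i_0\le j\le i$. The recurrence can be
written as
\[
D_j-R_j=(1-\theta_j)(D_{j-1}-R_{j-1})+\theta_j(w_j-R_{j-1}),
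\]
and induction on $j$ gives
\[
|D_i|\le|D_{i_0}|\prod_{i_0<j\le i}(1-\theta_j)+O(L).
\]
If $i_0=i_1$, then $D_{i_0}=O(L)$. Otherwise the product contains at least
$\lfloor k^{11/10}\rfloor-2k$ level steps, each with $\theta_j\ge2/k$. It
is then at most $\exp(-k^{1/10})$, while $|D_{i_0}|\le2k$.
\end{proof}

Let $X^-$ be the number of even cycles contained in $\{1,\dots,n\}$, and
put $V^-=Y^{(\lfloor k^{1/4}\rfloor)}$. Define $X^+$ and $V^+$ by symmetry.

\begin{lem}\label{lem:half}
For $T\ge1$ we have $\EE\,T^{X^-}\ll T^{V^-}$. If $V^-=0$, then uniformly
for complex $|t|\le T$,
\[
\EE\,t^{X^-}=e^{(t-1)A(n)/2}+O(\eps).
\]
\end{lem}

\begin{proof}
Call a down step $i\le n$ \emph{low} if $u(i)\le k^{1/4}$, \emph{high} if
$u(i)>\eps k$, and \emph{middle} otherwise. There are at most $V^-$ low
steps.

For $k^{1/4}<w\le\eps k$ there are at most $Y^{(w)}-Y^{(w-1)}$ down steps
with $u(i)=w$, and each has $H_{i-1}\ge w-Y^{(w)}\ge w/2$. Summation by
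parts and condition (2) give
\begin{equation}\label{eq:middle}
\sum_{i\text{ middle}}\frac1{H_{i-1}}
\ll\frac{Y^{(\lfloor\eps k\rfloor)}}{\eps k}
+\sum_{k^{1/4}<w\le\eps k}\frac{Y^{(w)}}{w^2}\ll\eps+k^{-1/8}\ll\eps .
\end{equation}

For the high steps, condition (1) gives
\[
\sum_{i\text{ high}}g_i=\sum_{i\le n}g_i\eta_i
=\sum_{i\le n}g_ir_i+O\Bigl(\frac L{\eps k}\Bigr).
\]
Where $u>\eps k$, the function $(1+a)/h$ is $O((\eps k)^{-1})$ and its
derivative is $O((\eps k)^{-2})$. By \eqref{eq:l1}, the last sum is
therefore $\frac12(A(n)-A(x_0))+O(\eps)$, where
$x_0=\max\{x:u(x)\le\eps k\}$. Now $\pb(x_0)\le\eps$ by Lemma
\ref{lem:profile}, so $A(x_0)\ll\eps$ by Lemma \ref{lem:nu}. The same two
lemmas give $A(n)=O(1)$. Thus
\begin{equation}\label{eq:high}
\sum_{i\text{ high}}g_i=\tfrac12A(n)+O(\eps)=O(1).
\end{equation}

A down step $i$ closes a cycle with probability $1/H_{i-1}$, whatever the
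earlier choices were. At high steps $1/H_{i-1}\ll g_i$. So
\eqref{eq:middle} and \eqref{eq:high} give
\[
\EE\,T^{X^-}\le T^{V^-}\prod_{i\text{ middle or high}}
\Bigl(1+\frac{T-1}{H_{i-1}}\Bigr)\ll T^{V^-}.
\]

Suppose now that $V^-=0$, so that there are no low steps. Let $X_i$ be the
number of even cycles in $\{1,\dots,i\}$, and put $G_i=\EE\,t^{X_i}$. Given
the earlier choices, a down step $i$ closes an even cycle with probability
$\omega_i=(H_{i-1}+S_{i-1})/(2H_{i-1}^2)$. Hence
\[
G_i=\bigl(1+(t-1)g_i\bigr)G_{i-1}
+(t-1)\,\EE\bigl[t^{X_{i-1}}(\omega_i-g_i)\bigr]
\]
at down steps, and $G_i=G_{i-1}$ at the others. At a middle step $g_i=0$
and $\omega_i\le1/H_{i-1}$. At a high step, Lemmas \ref{lem:good} and
\ref{lem:signs} give $\omega_i-g_i\ll L/(\eps k)^2$, except with negligible
probability. The exceptional event is handled by the Cauchy--Schwarz
inequality and the bound $\EE\,T^{2X^-}\ll1$. The absolute values of the
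last terms of the recurrence thus add up to
$O(\eps+kL/(\eps k)^2)=O(\eps)$. By \eqref{eq:high}, all partial products
of the factors $1+(t-1)g_i$ are bounded. Therefore
\[
G_n=\prod_{i\text{ high}}\bigl(1+(t-1)g_i\bigr)+O(\eps).
\]
Since $g_i\le2/(\eps k)$, the result follows from \eqref{eq:high}.
\end{proof}

\subsection{The asymptotic formula.}

Put $K=H_n$. The graphs induced on $\{1,\dots,n\}$ and on
$\{n+1,\dots,N\}$ have $K$ chains each. To recover $\tau$ from them, we
need a bijection from the ends of the left chains to the starts of the
right chains, and a bijection from the ends of the right chains to the
starts of the left chains. A left chain ends at a vertical step and a right
chain ends at a horizontal step, so all $K!^2$ choices give elements of
$\Sl$. Thus, given the path, the two graphs are independent; and given the
graphs, the two bijections are independent and uniform.

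The first bijection joins the chains in pairs to form $K$ \emph{blocks}.
Let $J$ be the number of blocks with an odd number of vertices. The second
bijection is a uniform permutation of the blocks. Let $X^0=X-X^--X^+$ be
the number of even cycles that meet both halves.

\begin{lem}\label{lem:glue}
Given the two graphs and the first bijection, the mean of $t^{X^0}$ is
\[
\varphi_{K,J}(t)=\prod_{i=1}^{\lfloor J/2\rfloor}\Bigl(1+\frac{t-1}{2i}\Bigr)
\prod_{i=J+1}^{K}\Bigl(1+\frac{t-1}{i}\Bigr).
\]
\end{lem}

\begin{proof}
Build a uniform permutation by inserting the blocks one at a time, the odd
ones first. After $J$ insertions, the even cycles are those made of an even
number of blocks. By the exponential formula, their number has generating
function
\[
[z^J]\exp\Bigl(\sum_{l\text{ odd}}\frac{z^l}l
+t\sum_{l\text{ even}}\frac{z^l}l\Bigr)=[z^J]\,(1+z)(1-z^2)^{-(1+t)/2},
\]
which is the first product. For $i>J$, the $i$th block forms a new even
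cycle with probability $1/i$. Otherwise it enters an existing cycle and
does not change its parity.
\end{proof}

\begin{prop}\label{prop:pgf}
Put $\nu=\nu(\lambda)$ and $\Psi(t)=1/\Gamma(\frac{1+t}2)$. There is an
event $\G$, whose complement has negligible probability, such that
uniformly for complex $|t|\le T$,
\[
\EE\bigl[t^X\one_\G\bigr]=\nu^{(t-1)/2}\bigl(\Psi(t)+O(\eps)\bigr).
\]
\end{prop}

\begin{proof}
In this proof $h,a,b,A,B$ are evaluated at $n$. Let $S^-$ and $S^+$ be the
sums of the signs of the left and right chains. A block is odd exactly when
its two chains have opposite signs. Given the two graphs, $J$ is therefore
an affine function, of slope $-2$, of a hypergeometric variable, and its
mean is $(K^2-S^-S^+)/(2K)$. By Lemmas \ref{lem:good} and \ref{lem:signs},
we have $K=h+O(L)$, $S^-=ha+O(L)$ and $S^+=hb+O(L)$, except with negligible
probability. Let $\G$ be the event that the path is good and that
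\[
J=\tfrac12h(1-ab)+O(L),
\]
with a sufficiently large absolute constant. By (F2), its complement has
negligible probability. The event $\G$ does not depend on the second
bijection.

On $\G$ we have $J\asymp K\asymp k$. Uniformly for bounded $z$,
\[
\prod_{i=1}^j\Bigl(1+\frac{z-1}i\Bigr)
=j^{z-1}\Bigl(\frac1{\Gamma(z)}+O(1/j)\Bigr).
\]
We apply this with $z=(1+t)/2$ to the first product in Lemma
\ref{lem:glue}. The second product is $(K/J)^{t-1}(1+O(1/k))$. Thus, on
$\G$,
\begin{equation}\label{eq:phi}
\varphi_{K,J}(t)=\Bigl(\frac{K^2}{2J}\Bigr)^{\frac{t-1}2}
\bigl(\Psi(t)+O(1/k)\bigr)
=\Bigl(\frac h{1-ab}\Bigr)^{\frac{t-1}2}\bigl(\Psi(t)+O(L/k)\bigr).
\end{equation}

Put $X'=X^-+X^+$ and $V=V^-+V^+$. We may assume $T\ge2$. Lemma
\ref{lem:ends} and the Cauchy--Schwarz inequality give
$\EE\,T^V=1+O(k^{-1/2})$, and hence $\EE[T^V\one_{V\ge1}]\ll k^{-1/2}$. By
Lemma \ref{lem:half} and the conditional independence of the two halves,
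$\EE[T^{X'}\one_{\rm good}]\ll1$, and the good paths with $V\ge1$
contribute $O(k^{-1/2})$ to this expectation. Using the second part of that
lemma for the good paths with $V=0$, we obtain
\[
\EE\bigl[t^{X'}\one_{\rm good}\bigr]=e^{(t-1)(A+B)/2}+O(\eps).
\]
Since $\EE[T^{2X'}\one_{\rm good}]\ll1$, the Cauchy--Schwarz inequality
allows us to replace $\one_{\rm good}$ by $\one_\G$ here. Now
$\EE[t^X\one_\G]=\EE[t^{X'}\varphi_{K,J}(t)\one_\G]$. The result follows
from \eqref{eq:phi}, \eqref{eq:nu} and the bound $A+B=O(1)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\lambda$ be a partition whose Durfee square has side $k\ge3$, and put
$\nu=\nu(\lambda)\in[k/2,8k]$. The following statements hold uniformly in
$\lambda$.
\begin{enumerate}
\item The proportion of $\hc$-primes of $\Al$ that are primitive is
\[
\rho_0(\lambda)=\frac{1+O(k^{-1/15})}{\sqrt{\pi\nu}} .
\]
\item For fixed $T$ and $0\le d\le T\log k$, the proportion of
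$d$-dimensional $\hc$-strata is
\[
\rho_d(\lambda)=\frac{(\frac12\log\nu)^d}{d!\,\sqrt\nu}
\left(\frac1{\Gamma\bigl(\frac12+\frac d{\log\nu}\bigr)}
+O\Bigl(\frac d{(\log k)^2}+k^{-1/15}\Bigr)\right).
\]
\item The dimension $X$ of a uniformly random $\hc$-stratum has mean
$\frac12(\log\nu+\gamma)+O(k^{-1/15})$, where $\gamma$ is Euler's constant.
As $k\to\infty$, the variable $(X-\frac12\log k)/\sqrt{\frac12\log k}$
converges in law to a standard normal variable.
\end{enumerate}
\end{thm}

\begin{proof}
The estimates are trivial for bounded $k$, so let $k$ be large. Put
$\ell=\frac12\log\nu$. Part (1), and part (2) for $d=0$, follow by taking
$t=0$ in Proposition \ref{prop:pgf}, since $\Psi(0)=\pi^{-1/2}$.

For $d\ge1$ we extract the coefficient of $t^d$ by Selberg's method
\cite{selberg}. Put $r=d/\ell$, which is bounded. On the circle
$t=re^{i\phi}$, with $|\phi|\le\pi$, we have
\[
\EE[t^X\one_\G]=e^{-\ell}e^{t\ell}
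\bigl(\Psi(r)+\Psi'(r)(t-r)+O(r^2\phi^2+\eps)\bigr).
\]
In Cauchy's formula, the first term contributes $e^{-\ell}\Psi(r)\ell^d/d!$.
The second contributes nothing, by the choice of $r$. The error contributes
\[
\ll e^{-\ell}r^{-d}\int_{-\pi}^\pi e^{d\cos\phi}(r^2\phi^2+\eps)\,d\phi
\ll e^{-\ell}\frac{r^{-d}e^d}{\sqrt d}\Bigl(\frac{r^2}d+\eps\Bigr)
\ll e^{-\ell}\frac{\ell^d}{d!}\Bigl(\frac d{\ell^2}+\eps\Bigr).
\]
In our range $e^{-\ell}\ell^d/d!\ge k^{-O(1)}$, so the complement of $\G$
is absorbed in the error term. This proves (2).

The $O(\eps)$ term in Proposition \ref{prop:pgf} is analytic in $t$, so its
derivative at $t=1$ is $O(\eps)$. Differentiating at $t=1$ gives
$\EE[X\one_\G]=\ell\,\PP(\G)+\Psi'(1)+O(\eps)$. As $\Psi'(1)=\gamma/2$ and
$X\le2k$, we obtain the mean. Taking $t=e^{i\theta/\sqrt\ell}$ shows that
the characteristic function of $(X-\ell)/\sqrt\ell$ tends to
$e^{-\theta^2/2}$. Finally $\ell=\frac12\log k+O(1)$.
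\end{proof}

\begin{cor}\label{cor:order}
There are absolute constants $C_1,C_2>0$ such that
$C_1k^{-1/2}\le\rho_0(\lambda)\le C_2k^{-1/2}$ for every nonempty partition
$\lambda$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, it suffices to bound $\rho_0$ from below for
each fixed $k$. If $N=2k$, then $\lambda$ is the $k\times k$ square, and
$\rho_0>0$ because the identity lies in $\Sl$. Otherwise we may assume
$n>k$, by symmetry. Condition on $Y_n=0$, an event of probability at least
$\binom{2k}k^{-1}$ by Lemma \ref{lem:ends}. Then $K=k$, and the only cycles
contained in one half are fixed points. So $X=X^0$, and $J$ has the parity
of the number of points moved by $\tau$.

As $n>k$, the left half contains a level step, at some height
$1\le H\le k$. This step gives a fixed point with probability $1/(H+1)$,
independently of which other points are fixed. Hence $J$ is odd with
probability at least $1/(k+1)$. To conclude, we note that
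$\varphi_{k,J}(0)>0$ for $1\le J\le k$.
\end{proof}

\subsection{Quantum matrices and staircases.}

\begin{thm}\label{thm:rect}
Let $p\in(0,1)$ be the unique solution of $m\,\pb\log\pb=n\,p\log p$. For
the $m\times n$ rectangle,
\[
\nu=\frac{m\,\pb}{(1-p\pb)\log(1/p)} .
\]
Consequently, uniformly in $m$ and $n$, the proportion of $\hc$-primes of
$\oqmmn$ that are primitive is
\[
\sqrt{\frac{(1-p\pb)\log(1/p)}{\pi m\,\pb}}\;
\Bigl(1+O\bigl(\min(m,n)^{-1/15}\bigr)\Bigr).
\]
For $m=n$ and each fixed $d\ge0$, the proportion of $d$-dimensional strata
is asymptotic to
\[
\sqrt{\frac{3\log2}{2\pi n}}\;\frac{(\log n)^d}{2^d\,d!}.
\]
\end{thm}

\begin{proof}
Here $\delta=0$ on $(0,m]$ and $\delta=1$ on $(m,N]$. By \eqref{eq:ids},
the ratio $h/\pb$ is a constant $\beta$ on $(0,m]$, and $p=e^{-x/\beta}$
there. Likewise $h/p$ is a constant $\alpha$ on $[m,N)$, and
$\pb=e^{-(N-x)/\alpha}$ there. The two pieces match at $x=m$ exactly when
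\[
h=\frac{m\,\pb}{\log(1/p)}=\frac{n\,p}{\log(1/\pb)}
\]
at that point. By Lemma \ref{lem:profile}, this equation has exactly one
solution $p$. At $x=m$ we also have $a=p$, $b=\pb$ and $A=B=0$, which gives
$\nu$. If $m=n$, then $p=1/2$ and $\nu=2n/(3\log2)$. Now apply Theorem
\ref{thm:main}.
\end{proof}

If $n/m\to\infty$, then $p\to1$ and $\nu\sim m$. This agrees with the limit
$\binom{2m}m4^{-m}\sim(\pi m)^{-1/2}$ found in \cite{bcl} for fixed $m$.

\begin{thm}\label{thm:stair}
For $\lambda=(n,n-1,\dots,1)$ we have $\nu(\lambda)\sim8n/\pi^2$ as
$n\to\infty$. Hence $\rho_0(\lambda)\sim\sqrt{\pi/(8n)}$.
\end{thm}

\begin{proof}
Divide $x$ and $h$ by $n$. This leaves the differential equations
unchanged. The interval becomes $(0,2)$, and $\delta$ converges weakly to
$1/2$. By Lemma \ref{lem:profile}, on each compact subset of $(0,2)$ the
functions $h$, $p$ and $\pb$ stay away from $0$, and $h,p,a,b$ are
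uniformly Lipschitz. So every subsequence has a further subsequence along
which they converge locally uniformly. The equations are affine in
$\delta$, so the limit solves them with $\delta=1/2$. The bounds
$A\le2\log(1/p)$ and $\pb\le u/v$, with their symmetric counterparts, show
that the ends of the interval contribute uniformly little to $A$ and $B$.
Thus $\nu/n$ converges along this subsequence to the value of \eqref{eq:nu}
for the limit. The calculation in Lemma \ref{lem:nu} shows that this value
is again independent of $x$.

For the limit, $h^2/(p\pb)$ has zero derivative, so $h=C\sqrt{p\pb}$. The
variable $z=\pb$ increases from $0$ to $1$, with $dx=C\,dz/\sqrt{z(1-z)}$.
Hence $C=2/\pi$. The equation for $a$ becomes
\[
2z(1-z)\frac{da}{dz}=1-z-3a+za^2 .
\]
Put $F(z)=\exp\bigl(-\int_0^z\frac{a(\zeta)}{2(1-\zeta)}\,d\zeta\bigr)$.
Then $e^A=1/(F\sqrt{1-z})$, and
\[
z(1-z)F''+\bigl(\tfrac32-z\bigr)F'+\tfrac14F=0,\qquad F(0)=1.
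\]
The exponents of this equation at $0$ are $0$ and $-1/2$. So
$F={}_2F_1(\frac12,-\frac12;\frac32;z)$, and Gauss's formula gives
$F(1)=\pi/4$. As $z\to1$ we have $B\to0$ and $ab\to0$. So \eqref{eq:nu}
equals $C/F(1)=8/\pi^2$, whichever subsequence was chosen.
\end{proof}

\subsection{Data and questions.}

Table 1 compares Theorem \ref{thm:rect} with the numbers of primitive
$\hc$-primes of $\mathcal O_q(M_{n,n})$ computed in \cite{bln}.

\begin{table}[ht]
\caption{Exact and asymptotic proportions for $n\times n$ quantum matrices}
\centering
\begin{tabular}{|r|r|r|c|c|c|}
\hline
$n$ & primitive & all $\hc$-primes & $\rho_0$ & $\sqrt{3\log2/(2\pi n)}$
& ratio\\
\hline
2 & 5 & 14 & 0.3571 & 0.4068 & 0.878\\
3 & 70 & 230 & 0.3043 & 0.3321 & 0.916\\
4 & 1865 & 6902 & 0.2702 & 0.2876 & 0.939\\
5 & 80806 & 329462 & 0.2453 & 0.2573 & 0.953\\
\hline
\end{tabular}
\end{table}

The ratios are close to $1-1/(4n)$. We have not tried to optimise the
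exponent $1/15$, nor the constants in Lemma \ref{lem:nu}.

\begin{quest}
Does Theorem \ref{thm:main}(1) hold with error $O(1/k)$, uniformly in
$\lambda$?
\end{quest}

\begin{quest}
What are the extreme values of $\nu(\lambda)/k$? In particular, is the
minimum the value $2/(3\log2)$ attained by squares?
\end{quest}

\end{document}
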